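\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage[all]{xy}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\Sp}{\mathbb{S}_{+}}
\newcommand{\Fun}{\mathbb{F}_{1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Spec}{\mathit{Spec}\,}
\newcommand{\Conf}{\mathit{Conf}}
\newcommand{\pf}{\textit{Proof:} }
\newcommand{\epf}{\hfill $\Box$ \par\medskip}

\begin{document}

\title{\textbf{What descends to $\Spec \Sp$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this work we study the flat schemes over the base $\Sp$ of To\"en and Vaqui\'e, that is,
over the $E_{\infty}$-semiring of finite sets. We prove that a normal variety over $\Z$ has a
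flat model of finite type over $\Sp$ if and only if it is toric. More generally, flat affine
$\Sp$-schemes of finite type are stratified by diagonalizable groups, and the integral ones
are $\Fun$-schemes up to Frobenius. The proof uses two results valid without finite generation.
Every flat $\Sp$-scheme gives a $\Lambda$-scheme in the sense of Borger. A flat $\Sp$-algebra
without zero divisors has a fibre functor to finite sets if and only if it has moderate growth.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this work is to find out which varieties come from $\Spec \Sp$. In \cite{tv},
To\"en and Vaqui\'e construct five categories of schemes lying under $\Spec \Z$, organized by
the diagram
$$\xymatrix{
\Spec \Z \ar[r] \ar[d] & \Spec \N \ar[r] \ar[d] & \Spec \Fun \ar[d] \\
\Spec \mathbb{S} \ar[r] & \Spec \Sp \ar[r] & \Spec \mathbb{S}_{1}.}$$
Here $\mathbb{S}$ is the sphere spectrum, and $\Sp$ is the groupoid of finite sets with disjoint
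union and product. Over the two bases on the right, addition is discarded by definition. Over
$\Sp$ it is not. An $\Sp$-algebra is a semiring in which equalities have been replaced by
coherent isomorphisms, and $\Sp$ is the initial such object.

As is pointed out in \cite{tv}, the mere existence of a model means little: every
$\Z$-scheme can be viewed as an $\N$-scheme, and so as an $\Sp$-scheme. The question has
content for \emph{flat} models, in the sense of flatness defined there. Toric varieties have
such models. We show that in finite type there is essentially nothing else. Thus the geometry of
monoids, which is postulated in the definition of $\Fun$, is forced by
flatness over the finite sets.

\begin{center} \textit{The classification} \end{center}

For an $\Sp$-algebra $R$ we write $A_{+}$ for the semiring $\pi_{0}(R)$ and $A$ for the ring
$A_{+}\otimes_{\N}\Z$. A flat algebra $R$ is \emph{of finite type} if the semiring $A_{+}$ is
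finitely generated. It has \emph{moderate growth} if for each $x\in A_{+}$ there is a constant
$C$ such that $x^{k}$ is never a sum of more than $C^{k}$ non-zero elements. A \emph{model} of
a $\Z$-scheme $X$ is an $\Sp$-scheme whose base change to $\Z$ is isomorphic to $X$.

\begin{thm}\label{main}
Let $X$ be a normal, integral, separated scheme of finite type over $\Z$. The following
conditions are equivalent.
\begin{enumerate}
\item $X$ is the toric scheme $X_{\Z}(\Delta)$ of a finite fan $\Delta$.
\item $X$ has a flat model of finite type over $\Sp$.
\item $X$ has a flat model of moderate growth over $\Sp$.
\end{enumerate}
\end{thm}

Neither of the two neighbouring bases has this property. The line with two points removed,
$\Spec \Z[t,t^{-1},(1+t)^{-1}]$, is not toric, but localization gives it a flat model of finite type
over $\N$ and a flat model over $\mathbb{S}$.

We also describe the models themselves. Let $R$ be flat and of finite type. Then $\Spec A$ is a finite
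disjoint union of locally closed subschemes $\Spec \Z[\Gamma]$, with $\Gamma$ a finitely generated
abelian group (theorem \ref{strata}). If $A$ is a domain, there are morphisms
$$\Sp[M] \longrightarrow R \longrightarrow \Sp[M'],$$
where $M\subset M'$ are submonoids of a lattice and $M$ contains all the $n$-th powers of $M'$, for
some $n\geq 1$ (theorem \ref{affine}). These morphisms need not be equivalences (see \S 7.2). They
are equivalences when the Frobenius maps of $A_{+}$ are flat (corollary \ref{kunz}).

\begin{center} \textit{Frobenius lifts and fibre functors} \end{center}

The proof has three steps. In the first we attach to each object $x$ of a flat algebra a
profinite set $|x|$. The fixed points of an $n$-cycle on $|x^{\otimes n}|$ then define an
element $\psi^{n}(x)$. The $\psi^{p}$ are commuting Frobenius lifts, so that base change from
flat $\Sp$-schemes to $\Z$-schemes factors through the $\Lambda$-schemes of \cite{bo1}
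(theorem \ref{frob} and corollary \ref{lambda}).

The second step is a Tannakian statement (theorem \ref{fibre}). The \emph{rank} of $x$ is the
largest $r$ for which $|x^{\otimes r}|$ has a point fixed by no transposition. One should think of
an object of rank $r$ as a sum of $r$ invisible monomials. Choosing a fundamental domain for
the symmetric group orders these monomials, and this makes them visible after a localization.
There is no such choice in a linear tensor category, which explains why only
diagonalizable groups appear here.

The third step shows that finite type forces finite rank (theorem \ref{finite}). We prove
that every summand of $\psi^{p}(x)$ becomes a $p$-th power modulo $p$ after applying an iterate
of $\psi^{2}$. As $\psi^{2}$ is generically \'etale modulo almost all $p$, this
strongly restricts the generators which can occur in $\psi^{p}(x)$.

\begin{center} \textit{Relations with other works} \end{center}

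Deitmar has shown that integral $\Fun$-schemes of finite type give rise to toric varieties
\cite{de}. There the monoid is part of the data, whereas our problem is to produce it. Borger
proves in \cite{bo1} that smooth proper $\Lambda$-schemes have Artin--Tate cohomology, and he expects
$\Lambda$-schemes of finite type to come from toric varieties in a suitable sense. This sense must allow
finite quotients such as the Chebyshev line $\Spec\Z[t+t^{-1}]$, whose $\Lambda$-structure is excluded by
theorem \ref{affine}. Flat models over $\N$ are studied in \cite{bo2}. Over $\mathbb{S}$, a result of
Nikolaus extended to schemes by Szafarczyk \cite{sz} gives a Frobenius lift on each $p$-adic completion,
and hence obstructions to descent. Our theorem \ref{frob} is an integral counterpart of this
over $\Sp$.

Defining Adams operations by cyclic permutations is an old idea (see \cite{at}).
Theorem \ref{fibre} is modelled on Deligne's theorem on tensor categories of moderate growth
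\cite{del}, although the proof is different and our objects have no duals. Algebras which are
free as modules are closely related to the commutative $2$-Segal sets of \cite{cms}. Finally, we use
a theorem of Cameron on permutation groups \cite{ca}.

\begin{center} \textit{What we have not done} \end{center}

Theorem \ref{main} puts a finiteness condition on the model. We do not know whether it can be
removed when $X$ is of finite type. It cannot be removed for general $X$ (see \S 7.1). We do not list the
algebras lying between $\Sp[M]$ and $\Sp[M']$, and we do not classify $\Lambda$-schemes.

We also say nothing about non-flat models. To\"en and Vaqui\'e hope to define the stacks of
representations of quivers over $\Sp$. We show in \S 7.3 that this can be done with flat
schemes exactly when all the dimensions are at most $1$, which leaves the non-flat question open.

\bigskip

\textbf{Conventions:} Monoids, semirings and algebras are commutative and unital. In an additive
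monoid, $a\leq b$ means that $b=a+c$ for some $c$.

A \emph{module} is an object of the symmetric monoidal $\infty$-category of $E_{\infty}$-monoids
(see \cite{ggn}), which is presented by the special $\Gamma$-spaces of \cite[\S 5.4]{tv}. An
\emph{algebra} is an $E_{\infty}$-algebra in modules. All limits, colimits and tensor products are
derived. We write $Y\mapsto Y_{\Z}$ for the base change from $\Sp$-schemes to $\Z$-schemes of
\cite[\S 5]{tv}. It sends $\Spec R$ to $\Spec A$, and it preserves fibre products, Zariski opens and
Zariski coverings.

\section{Flat modules over $\Sp$}

The purpose of this section is to show that the objects of a flat module can be handled
almost like finite sets.

\subsection{Lazard's theorem}

For a set $B$, the free module $\Sp[B]$ is the groupoid of finite sets equipped with a map to
$B$, under disjoint union. When $B$ is a monoid it is an algebra, with $\pi_{0}$ equal to $\N[B]$.

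\begin{df}
A module $N$ is \emph{flat} if $-\otimes N$ commutes with finite limits. An algebra is \emph{flat}
if it is flat as a module. An $\Sp$-scheme is \emph{flat} if it has a Zariski covering by affine schemes
$\Spec R_{i}$ with $R_{i}$ flat. It is moreover \emph{of finite type} (resp. \emph{of moderate growth})
if the covering can be chosen finite, with each $R_{i}$ of finite type (resp. of moderate growth).
\end{df}

For an algebra this is the flatness of $\Spec R \rightarrow \Spec \Sp$ in the sense of \cite[\S 5.1]{tv}.
The next statement is a form of Lazard's theorem (see \cite{ka} for ordinary semirings).

\begin{prop}\label{lazard}
A module is flat if and only if it is a filtered colimit of modules $\Sp[I]$ with $I$ finite.
\end{prop}

\pf The condition is sufficient, since $N'\otimes \Sp[I]\simeq (N')^{I}$ and filtered colimits
commute with finite limits.

Let $N$ be flat, and let $\mathcal{F}$ be the $\infty$-category of finite free modules. Like
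every module, $N$ is the colimit of the tautological diagram on $\mathcal{F}/N$ (see \cite[\S 5.5.8]{lu}).
To see that $\mathcal{F}/N$ is filtered, we must show that if $P$ is a finite colimit of objects
$F_{k}$ of $\mathcal{F}$, then every morphism $P\rightarrow N$ factors through an object of $\mathcal{F}$.
Put $P^{\vee}=\underline{Hom}(P,\Sp)=\lim F_{k}^{\vee}$. By flatness
$$P^{\vee}\otimes N\simeq \lim\, (F_{k}^{\vee}\otimes N)\simeq \underline{Hom}(P,N).$$
Every element of $\pi_{0}(P^{\vee}\otimes N)=\pi_{0}(P^{\vee})\otimes_{\N}\pi_{0}(N)$ is a finite
sum $\sum_{i\in I}f_{i}\otimes n_{i}$. This gives a factorization $P\rightarrow \Sp[I]\rightarrow N$. \epf

Filtered colimits are computed on underlying spaces, and may be indexed by directed sets
\cite[\S 5.3.1]{lu}. So a flat module $N$ is an ordinary symmetric monoidal groupoid, whose
law we denote by $\oplus$. The monoid $\pi_{0}(N)$ is a filtered colimit of monoids $\N^{I}$.
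It therefore embeds in its group completion, which is torsion-free, and $a+b=0$ implies $a=b=0$.
In particular, for a flat algebra, $A_{+}\subset A$ and $A$ is flat over $\Z$. We use the same letter
for an object and for its class in $\pi_{0}$.

\subsection{The points of an object}

A \emph{summand} of an object $x$ is a class of isomorphisms $\alpha : y\oplus y'\rightarrow x$,
where $\alpha$ and $\beta$ are identified if $\beta^{-1}\alpha$ has the form $f\oplus f'$.

\begin{prop}\label{points}
To each object $x$ of a flat module is attached a profinite set $|x|$, functorially for
isomorphisms, with the following properties.
\begin{enumerate}
\item The clopen subsets $U\subset |x|$ correspond to the summands $x_{U}$ of $x$. One has $|x_{U}|=U$ and
$x\simeq x_{U}\oplus x_{|x|-U}$. The set $|x|$ is empty if and only if $x\simeq 0$.
\item A morphism $F$ of flat modules induces continuous maps $|Fx|\rightarrow |x|$, natural
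in $x$ and in $F$ and compatible with composition. The inverse image of $U$ is the summand $F(x_{U})$.
\item For $g\in Aut(x)$ the fixed set $|x|^{g}$ is clopen, and it equals $|x|$ only if $g=id$.
For $F$ as above, $|Fx|^{Fg}$ is the inverse image of $|x|^{g}$.
\end{enumerate}
\end{prop}

\pf In $\Sp[I]$ a summand is a subset, and we let $|x|$ be the underlying finite set. A morphism
$F : \Sp[I]\rightarrow \Sp[J]$ sends $x$ to $\coprod_{a\in x}F(\{a\})$, whence a map $|Fx|\rightarrow |x|$.
The automorphism $Fg$ permutes the blocks $F(\{a\})$, and it is the identity on the block of any
fixed element $a$. So all the assertions hold for finite free modules.

Let now $N$ be the directed colimit of finite free modules $N_{\alpha}$, and let $x$ come from objects
$x_{\alpha}$, for $\alpha$ large. The set of summands of $x$ is the colimit of the sets of summands of
the $x_{\alpha}$. It is thus a Boolean algebra, with Stone space $|x|:=\lim |x_{\alpha}|$.
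If $F : N\rightarrow N'$ is a morphism to another such colimit, each composite $N_{\alpha}\rightarrow N'$
factors through some $N'_{\beta}$. Hence $F$ acts on summands by morphisms of Boolean algebras. This
shows that $|x|$ does not depend on the presentation, and it proves $(1)$ and $(2)$.

An automorphism $g$ comes from some $g_{\alpha}$. By the finite case, $|x|^{g}$ and $|Fx|^{Fg}$ are
both inverse images of $|x_{\alpha}|^{g_{\alpha}}$. If $|x|^{g}=|x|$, the complement of
$|x_{\alpha}|^{g_{\alpha}}$ becomes empty at a later stage, and at this stage $g$ is the identity. \epf

We write $[U]\in \pi_{0}(N)$ for the class of $x_{U}$. It is additive in $U$ and invariant under
$Aut(x)$. A free action of a finite group $G$ on a profinite set has a clopen fundamental domain. So
if $G$ acts on $x$, and freely on a stable clopen set $U$, then $[U]=\#G\cdot [E]$ for such a domain $E$.

\begin{lem}\label{free}
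Let $N$ be a flat module and $B$ a set of pairwise non-isomorphic objects, each having exactly one point.
If every object is a finite sum of elements of $B$, then $\Sp[B]\rightarrow N$ is an equivalence.
\end{lem}

\pf An isomorphism $\oplus_{i} b_{i}\rightarrow \oplus_{j} b'_{j}$ induces a bijection on points, and
is determined by it according to \ref{points} $(3)$. This bijection matches isomorphic summands, so it
is a bijection of sets over $B$. The functor is therefore fully faithful, and it is essentially surjective
by assumption. \epf

\subsection{Tensor powers}

Let $R$ be a flat algebra, with product $\otimes$. Applying \ref{points} $(2)$ to the morphisms
$-\otimes y$ and $x\otimes -$ gives projections $pr_{1}$ and $pr_{2}$ from $|x\otimes y|$ to $|x|$ and $|y|$.
The summand $x_{U}\otimes y_{V}$ is $pr_{1}^{-1}(U)\cap pr_{2}^{-1}(V)$. In the same way an
injection of finite sets $\iota : J\rightarrow I$ gives a map
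$$pr_{\iota} : |x^{\otimes I}|\longrightarrow |x^{\otimes J}|,$$
written $pr_{J}$ when $\iota$ is an inclusion. The associativity and symmetry constraints are additive in
each variable, so $pr_{\iota\kappa}=pr_{\kappa}pr_{\iota}$. For bijections we recover the action of the
symmetric group $\Sigma_{I}$.

\begin{lem}\label{fix}
\begin{enumerate}
\item For $g\in Aut(x)$ and $h\in Aut(y)$, a point $z\in |x\otimes y|$ is fixed by $g\otimes h$ if and
only if $g$ fixes $pr_{1}(z)$ and $h$ fixes $pr_{2}(z)$.
\item Let $z\in |x^{\otimes I}|$. A permutation supported in $J\subset I$ fixes $z$ if and only
if it fixes $pr_{J}(z)$. A permutation fixes $z$ if and only if each of its cycles does.
\end{enumerate}
\end{lem}

\pf In $(1)$ the condition is necessary because the projections are equivariant. If it holds, then $z$ is
fixed by $g\otimes id$ and by $id\otimes h$, by \ref{points} $(3)$. Point $(2)$ follows from $(1)$. \epf

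Cameron's theorem \cite{ca} states that a finite permutation group which contains all the cycles of
its elements is the direct product of its transitive constituents, and that each of these is either a full
symmetric group or cyclic of prime order. By the lemma it applies to the stabilizer of any point
$z\in|x^{\otimes I}|$.

We write $i\sim_{z}j$ if $i=j$ or if the transposition $(i\,j)$ fixes $z$. This is an equivalence
relation on $I$, and its restriction to $J\subset I$ is the relation attached to $pr_{J}(z)$.

\section{Frobenius lifts}

In this section $R$ is any flat algebra. We construct the operations $\psi^{n}$, and then
establish their finer properties under a non-degeneracy hypothesis.

\subsection{From $\Sp$-schemes to $\Lambda$-schemes}

\begin{df}
For $n\geq 1$, let $D_{n}(x)\subset |x^{\otimes n}|$ be the fixed set of the cycle
$(1\,2\dots n)$. We put $\psi^{n}(x):=[D_{n}(x)]\in A_{+}$.
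\end{df}

All $n$-cycles are conjugate and so give the same class. By construction $\psi^{n}(x)\leq x^{n}$.

\begin{thm}\label{frob}
The $\psi^{n}$ are endomorphisms of the semiring $A_{+}$, natural in $R$. One has $\psi^{1}=id$ and
$\psi^{m}\psi^{n}=\psi^{mn}$. For $p$ prime, $x^{p}\in \psi^{p}(x)+pA_{+}$.
\end{thm}

\pf The set $|(x\oplus y)^{\otimes n}|$ is a disjoint union of pieces indexed by the words in $x$ and $y$.
The cycle permutes these pieces and preserves only the two constant words, so $\psi^{n}$ is additive.
It is multiplicative by \ref{fix} $(1)$, and unital because $\Sigma_{n}$ acts trivially on $1^{\otimes n}$.
It is natural by \ref{points} $(3)$. The last assertion holds because $\Z/p$ acts freely on the
complement of $D_{p}(x)$.

For the composition, cut $mn$ letters into $m$ blocks of size $n$. Let $\gamma_{j}$ be the cycle on the
$j$-th block, and $\tau$ the rotation of the blocks. Then $\psi^{m}\psi^{n}(x)$ is the class of the set of
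points of $|x^{\otimes mn}|$ fixed by $\tau$ and by all the $\gamma_{j}$. Now $\sigma=\gamma_{1}\tau$ is an
$mn$-cycle and $\sigma^{m}=\gamma_{1}\cdots\gamma_{m}$. By \ref{fix} $(2)$, a point fixed by $\sigma$ is fixed
by each $\gamma_{j}$, hence also by $\tau$. So the set in question is the fixed set of $\sigma$. \epf

The $\psi^{n}$ extend to the ring $A$. Recall from \cite{bo1} that a \emph{$\Lambda$-structure} on a flat
$\Z$-scheme is a family of commuting endomorphisms $\psi^{p}$, one for each prime, such that $\psi^{p}$ reduces
modulo $p$ to the absolute Frobenius.

\begin{cor}\label{lambda}
For a flat $\Sp$-scheme $Y$, the scheme $Y_{\Z}$ is flat over $\Z$ and carries a $\Lambda$-structure which
is functorial in $Y$.
\end{cor}

\pf Let $f : Y\rightarrow Y'$ be a morphism of flat schemes, and let $U=\Spec R$ and $U'=\Spec R'$ be flat
affine opens of $Y$ and $Y'$. By the definition of a Zariski open, $U\cap f^{-1}(U')$ is covered by affine
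Zariski opens $\Spec R''$ of $U$. Each $R''$ is flat over $R$, hence over $\Sp$. By theorem \ref{frob} the
maps $R\rightarrow R''$ and $R'\rightarrow R''$ commute with the $\psi^{n}$. For $f=id$ this shows that the
endomorphisms of the charts glue. For general $f$ it gives functoriality. \epf

\subsection{Exterior powers and roots of summands}

Throughout this paragraph we make the following assumption.

\begin{hyp}\label{h}
If $c\in A_{+}$ is non-zero, then $\psi^{2}(c)\neq 0$.
\end{hyp}

\begin{lem}\label{young}
The stabilizer of $z\in |x^{\otimes I}|$ is the group of permutations preserving each class of $\sim_{z}$.
Moreover $\psi^{n}(c)\neq 0$ for all $n$ and all non-zero $c\in A_{+}$.
\end{lem}

\pf By \ref{fix} $(2)$, it suffices to show that if $z$ is fixed by a cycle $\gamma$ with support $I$, then
$i\sim_{z}\gamma(i)$ for all $i$. The points having the same stabilizer as $z$ form a non-empty clopen set,
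hence a non-zero summand $c$ of $x^{\otimes I}$. Choose a point
$$z'\in D_{2}(c)\subset |x^{\otimes (I\sqcup I')}|,$$
where $I'$ is a second copy of $I$. It is fixed by $\prod_{i}(i\,i')$, hence by each $(i\,i')$. It is fixed
by $\gamma$ because $pr_{I}(z')$ is. It is therefore fixed by $\gamma\,(i\,i')\,\gamma^{-1}=(\gamma(i)\,i')$.
So $i$ and $\gamma(i)$ are equivalent for $z'$, hence for $pr_{I}(z')$, which has the same stabilizer as $z$.

In particular $D_{n}(x)$ is the fixed set of the whole group $\Sigma_{n}$, and $D_{k}(x)$ projects to
$D_{n}(x)$ for $k\geq n$. If $c\neq 0$ then $\psi^{2^{j}}(c)\neq 0$ for all $j$, and the second assertion follows. \epf

Let $\Conf_{k}(x)\subset |x^{\otimes k}|$ be the clopen set of points fixed by no transposition (this
definition does not need \ref{h}). By the lemma, $\Sigma_{k}$ acts freely on it, and we can write
$[\Conf_{k}(x)]=k!\,\lambda^{k}(x)$ with $\lambda^{k}(x)\in A_{+}$. The sum of the signs of the elements of the
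stabilizer of $z$ is $1$ if $z\in \Conf_{k}(x)$ and $0$ otherwise. Together with \ref{fix} this gives, in $A$,
\begin{equation}\label{newton}
k!\,\lambda^{k}(x)=\sum_{\sigma\in \Sigma_{k}}sgn(\sigma)\prod_{J\ \mathrm{orbit\ of}\ \sigma}\psi^{\#J}(x).
\end{equation}
Equivalently, $\lambda_{t}(x):=\sum_{k} \lambda^{k}(x)t^{k}$ equals $\exp(-\sum_{n} \psi^{n}(x)(-t)^{n}/n)$.
In particular $\lambda_{t}(x+y)=\lambda_{t}(x)\lambda_{t}(y)$, and $\lambda^{k}$ commutes with $\psi^{n}$.

The next property is the main tool of \S 5.

\begin{prop}\label{root}
Let $x,w\in A_{+}$ with $w\leq \psi^{m}(x)$. For every $n\geq m$ there exists $u\in A_{+}$ such that
$\psi^{n}(w)=\psi^{m}(u)$.
\end{prop}

\pf Choose a clopen set $W\subset D_{m}(x)$ of class $w$. For $k\geq m$ and $z\in D_{k}(x)$, the point
$pr_{\iota}(z)$ does not depend on the injection $\iota : \{1,\dots,m\}\rightarrow \{1,\dots,k\}$, because
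$\Sigma_{k}$ fixes $z$. Let $W_{k}\subset D_{k}(x)$ be the clopen set where this point lies in $W$, and let
$w_{k}$ be the corresponding summand of $x^{\otimes k}$. Thus $w_{m}=w$.

We claim that $D_{l}(w_{k})=W_{kl}$ inside $|x^{\otimes kl}|$. A point of $W_{kl}$ is fixed by the rotation of the
$l$ blocks, and projects into $W_{k}$ on each block, so it lies in $D_{l}(w_{k})$. Conversely, the stabilizer
of a point of $D_{l}(w_{k})$ is transitive, so it is $\Sigma_{kl}$ by lemma \ref{young}. Looking at the first
block shows that the point lies in $W_{kl}$. Hence $\psi^{l}(w_{k})=w_{kl}$, and
$\psi^{n}(w)=w_{mn}=\psi^{m}(w_{n})$. \epf

\section{Fibre functors}

We now characterize the flat algebras which become group algebras after localization.

\begin{df}
A flat algebra $R$ is \emph{entire} if $1\neq 0$ and a product of non-zero elements of $A_{+}$ is non-zero.
The \emph{rank} of an object $x$ is the supremum of the integers $k$ such that $\Conf_{k}(x)\neq \emptyset$.
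A \emph{line} is an object of rank $1$. A \emph{fibre functor} is a morphism of algebras $R\rightarrow \Sp$
which sends non-zero objects to non-empty sets.
\end{df}

By projecting to a set of representatives, one sees that $\sim_{z}$ has at most $rank(x)$ classes for any
$z\in|x^{\otimes I}|$. A line is a non-zero object $y$ such that the symmetry of $y\otimes y$ is the identity,
or equivalently such that $\psi^{2}(y)=y^{2}$. It satisfies $\psi^{n}(y)=y^{n}$ for all $n$.

Suppose that $R$ is entire. Then a line $y$ has a single point. Indeed, if $U$ and $V$ were disjoint
non-empty clopen subsets of $|y|$, the symmetry would move the non-zero summand $y_{U}\otimes y_{V}$. By
\ref{points} $(3)$ a line has no non-trivial automorphism. Products of lines are lines. So the components
of $R$ consisting of lines form a discrete multiplicative monoid $M$, and we get a morphism of algebras
$\Sp[M]\rightarrow R$. Let $\Gamma$ be the group completion of $M$, and put
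$$R[M^{-1}]:=R\otimes_{\Sp[M]}\Sp[\Gamma].$$
The $M$-set $\Gamma$ is a filtered colimit of copies of $M$, so $R[M^{-1}]$ is a filtered colimit of copies
of $R$. It is therefore flat, with $\pi_{0}$ equal to $A_{+}[M^{-1}]$. It is entire, and non-zero
objects of $R$ remain non-zero in it.

\begin{thm}\label{fibre}
For an entire flat algebra $R$, the following conditions are equivalent.
\begin{enumerate}
\item $R$ has moderate growth.
\item Every object of $R$ has finite rank.
\item The morphism $\Sp[\Gamma]\rightarrow R[M^{-1}]$ is an equivalence.
\item $R$ has a fibre functor.
\end{enumerate}
They imply hypothesis \ref{h}. They also imply that for every $x$ there is a line $e$ such that $ex$ is a sum of lines.
\end{thm}

\pf Note that $(1)$ means that $|x^{\otimes k}|$ has at most $C^{k}$ points.

$(1)\Rightarrow (2)$ By Cameron's theorem, the stabilizer of a point of $\Conf_{k}(x)$ is a product of cyclic
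groups of prime order with disjoint supports. Its order is at most $2^{k}$. The existence of such a point thus
gives $k!/2^{k}\leq C^{k}$, which bounds $k$.

$(2)\Rightarrow (3)$ If $c\neq 0$ and $\psi^{2}(c)=0$, then $\Conf_{k}(c)=|c^{\otimes k}|$ is non-empty for
all $k$, contrary to $(2)$. So \ref{h} holds.

Let $x$ have rank $r\geq 1$. Choose a clopen fundamental domain $E$ for the free action of $\Sigma_{r}$ on
$\Conf_{r}(x)$, and let $e\neq 0$ be the corresponding summand. We claim that $e$ is a line. Consider a point
$z\in |e\otimes e|\subset |x^{\otimes 2r}|$, the indices being $1,\dots,r,1',\dots,r'$. The relation $\sim_{z}$
has at most $r$ classes, and the indices in each half are pairwise inequivalent. So there is
$\sigma\in \Sigma_{r}$ with $i\sim_{z}\sigma(i)'$ for all $i$. Since $\prod_{i}(i\ \sigma(i)')$ fixes $z$, the
two projections of $z$ to $|x^{\otimes r}|$ differ by the action of $\sigma$. Both lie in $E$, so $\sigma=id$.
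Thus $i\sim_{z}i'$ for all $i$, and the symmetry of $e\otimes e$ fixes $z$. This proves the claim.

At each point of $|e\otimes x|\subset |x^{\otimes (r+1)}|$, the index $r+1$ is equivalent to exactly one
$i\leq r$. This gives a decomposition
$$e\otimes x\simeq w_{1}\oplus \dots \oplus w_{r}.$$
At a point of $|w_{i}\otimes w_{i}|$ we have $j\sim j'$ for $j\leq r$, by what precedes, and also
$r+1\sim i\sim i'\sim (r+1)'$. So every such point is fixed by the symmetry, and $w_{i}$ is a line or zero.

Consequently every object of $R[M^{-1}]$ is a sum of elements of $\Gamma$. These elements are lines of the
entire algebra $R[M^{-1}]$, since they come from $\Sp[\Gamma]$, so each has one point. They are pairwise
non-isomorphic because $M\rightarrow A_{+}$ is injective and remains so after inverting $M$. We conclude by lemma \ref{free}.

$(3)\Rightarrow (4)$ Compose $R\rightarrow \Sp[\Gamma]$ with the augmentation $\Sp[\Gamma]\rightarrow \Sp$.

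$(4)\Rightarrow (1)$ If $\omega$ is a fibre functor, the image of the finite set $\omega(y)$ in $|y|$ meets every
non-empty clopen set, so it is all of $|y|$. Hence $|x^{\otimes k}|$ has at most $(\#\omega(x))^{k}$ points. \epf

\section{Algebras of finite type}

The goal of this section is to show that the conditions of theorem \ref{fibre} are automatic in finite type.

\subsection{Three lemmas}

\begin{lem}\label{nondeg}
If $R$ is entire and the ring $A$ is finitely generated, then \ref{h} holds.
\end{lem}

\pf Suppose that $\psi^{2}(c)=0$, and let $p$ be a prime. The stabilizer of a point of $D_{p^{2}}(c)$ would be
transitive on $p^{2}$ letters, hence symmetric by Cameron's theorem. The point would then project to
$D_{2}(c)=\emptyset$. So $\psi^{p}\psi^{p}(c)=0$ and $c^{p^{2}}\in pA$. The maximal ideals of $A$ have finite
residue fields, so they all contain $c$. As $A$ is a Jacobson ring, $c$ is nilpotent. As $R$ is entire, $c=0$. \epf

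\begin{lem}\label{rank}
Let $R$ be entire and satisfy \ref{h}.
\begin{enumerate}
\item Sums and products of objects of finite rank have finite rank.
\item If $y\neq 0$ and $xy$ has finite rank, then $x$ has finite rank.
\item The elements $x$ and $\psi^{n}(x)$ have the same rank.
\end{enumerate}
\end{lem}

\pf Let $x$ and $y$ have ranks $r$ and $s$. A point of $\Conf_{k}(x\oplus y)$ lies in a piece
$|x^{\otimes I}\otimes y^{\otimes J}|$ with $\#I\leq r$ and $\#J\leq s$, so $k\leq r+s$. For
$z\in |(x\otimes y)^{\otimes k}|$, lemma \ref{fix} shows that $\sim_{z}$ is the intersection of the relations
attached to the projections of $z$ to $|x^{\otimes k}|$ and $|y^{\otimes k}|$. It has at most $rs$ classes,
which proves $(1)$. If $y\neq 0$, the first of these projections is surjective because $R$ is entire, and
$(2)$ follows. For $(3)$, use $\lambda^{k}\psi^{n}=\psi^{n}\lambda^{k}$ and lemma \ref{young}. \epf

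The last lemma is pure commutative algebra.

\begin{lem}\label{diff}
Let $B$ be a finitely generated domain of characteristic zero and $\phi$ an injective endomorphism of $B$.
Let $S\subset B-\{0\}$ be a finitely generated multiplicative monoid, and $f\in B[S^{-1}]$. Suppose that for
infinitely many primes $p$ there are $s\in S$ and $k\geq 0$ such that $sf\in B$, and such that $\phi^{k}(s)$
and $\phi^{k}(sf)$ are $p$-th powers in $B/p$. Then $f$ is algebraic over $\Q$.
\end{lem}

\pf Suppose not, so that $df\neq 0$ at the generic point of $X=\Spec B$. The morphism $\phi : X\rightarrow X$
is dominant, hence generically finite and generically \'etale. Choose a non-empty open $U\subset X$, smooth
over $\Z$, on which $\phi$ is \'etale, the elements of $S$ are invertible and the section $df$ of
$\Omega^{1}_{U/\Z}$ vanishes nowhere. For almost all $p$, the fibre $U_{p}$ is non-empty and dense in $X_{p}$.

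Take such a $p$ for which $s$ and $k$ exist. As $\phi : U_{p}\rightarrow X_{p}$ is \'etale, it sends
generic points of $X_{p}$ to generic points, with finite separable residue extensions. The same is then true
of $\phi^{k}$. Let $\eta$ be a generic point and $\eta'=\phi^{k}(\eta)$. The values of $s$ and $sf$ in
$\kappa(\eta')$ become $p$-th powers in the separable extension $\kappa(\eta)$, so they are already $p$-th powers.
Hence $f$ is a $p$-th power in $\kappa(\eta')$, and $df$ vanishes at $\eta'\in U$. This is a contradiction. \epf

\subsection{The finiteness theorem}

\begin{thm}\label{finite}
In an entire flat algebra of finite type, every object has finite rank.
\end{thm}

\pf Fix finitely many non-zero generators of the semiring $A_{+}$. A \emph{monomial} will mean a product of
generators. Hypothesis \ref{h} holds by lemma \ref{nondeg}.

We first pass to a ring on which the $\psi^{n}$ are injective. They preserve the multiplicative set
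$A_{+}-\{0\}$, so they act on the non-zero $\Q$-algebra obtained from $A$ by inverting it. Let $L$ be the
quotient of this algebra by an ideal $I$ which is maximal among the proper ideals stable under all the $\psi^{n}$.
The radical of $I$ and the ideals $(\psi^{n})^{-1}(I)$ are proper, stable, and contain $I$. So $L$ is
reduced and each $\psi^{n}$ is injective on $L$. Let $P\subset L^{\times}$ be the set of ratios of
non-zero elements of $A_{+}$. It contains $\Q_{>0}$, it is stable under sums, products and inverses, and it does
not contain $0$.

Let $B$ be the image of $A$ in $L$, and $\mathfrak{p}_{1},\dots,\mathfrak{p}_{s}$ its minimal primes. The ring
$L$ is a localization of $B$ and embeds in $\prod_{j}Frac(B/\mathfrak{p}_{j})$. Since $\psi^{2}$ is injective
on $B$, each $\mathfrak{p}_{j}$ is the inverse image under $\psi^{2}$ of a minimal prime. So $\psi^{2}$ permutes
the $\mathfrak{p}_{j}$, and some iterate $\phi=\psi^{2^{a}}$, with $a\geq 1$, induces an injective endomorphism of
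each $B/\mathfrak{p}_{j}$. The elements of $L$ which are algebraic over $\Q$ form a finite product $F$ of
number fields. The $\psi^{n}$ act on $F$ by automorphisms, and their restrictions form a finite group $G$.

\medskip

Say that a generator $y$ \emph{occurs at the prime $p$} if $yz\leq \psi^{p}(x)$ for some monomial $z$ and some
$x\in A_{+}$. Let $y$ be a generator which occurs at infinitely many primes. We shall show that $y$ has finite rank.

We begin by proving that $c_{n}:=\psi^{n}(y)/y^{n}\in L$ lies in $F$ for every $n$. If $yz\leq \psi^{p}(x)$, then
$$\psi^{n}(y)z^{n}\leq y^{n}z^{n}\leq \psi^{p}(x^{n}).$$
By proposition \ref{root}, for $k$ large both $\phi^{k}(y^{n}z^{n})$ and $\phi^{k}(\psi^{n}(y)z^{n})$ are in the
image of $\psi^{p}$. They are therefore $p$-th powers modulo $p$. Lemma \ref{diff} now applies to each
$B/\mathfrak{p}_{j}$, with $S$ the monoid of monomials, $f=c_{n}$ and $s=y^{n}z^{n}$. It gives $c_{n}\in F$.

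For each $g\in G$ choose $n_{g}$ such that $\psi^{n_{g}}$ induces $g$, and put
$y'=\prod_{g}\psi^{n_{g}}(y)\in A_{+}$. In $L$ we have $\psi^{n}(y')=c'_{n}(y')^{n}$, where
$c'_{n}=\prod_{g}g(c_{n})$ is a unit fixed by all the $\psi^{m}$. The equality
$\psi^{2}\psi^{n}(y')=\psi^{n}\psi^{2}(y')$ reads
$$c'_{n}(c'_{2})^{n}=c'_{2}(c'_{n})^{2},$$
so $c'_{n}=(c'_{2})^{n-1}$. Put $r=1/c'_{2}\in F\cap P$ and $\mu=y'/r\in P$. Then $\psi^{n}(y')=r\mu^{n}$ for all $n$,
and formula (\ref{newton}) becomes
$$k!\,\lambda^{k}(y')=r(r-1)\cdots(r-k+1)\,\mu^{k}.$$
If $y'$ had infinite rank, all these elements would lie in $P$. Taking ratios, we would get $r-k\in P$ for all
$k\geq 0$. Let $h\in \Q[T]$ be a monic polynomial with $h(r)=0$. For $k$ large all the coefficients of $h(T+k)$ are
positive, and evaluating at $T=r-k$ would give $0\in P$. This is impossible. So $y'$ has finite rank, and so has $y$
by \ref{rank} $(2)$ and $(3)$.

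\medskip

To conclude, choose a prime $p$ so large that every generator occurring at $p$ occurs at infinitely many primes. For
$x\in A_{+}$, write $\psi^{p}(x)$ as a sum of monomials. Every generator appearing in this sum occurs at $p$, so it
has finite rank. By \ref{rank} $(1)$ and $(3)$, $\psi^{p}(x)$ and then $x$ have finite rank. \epf

\section{The classification}

We now turn to the geometric consequences. For an entire algebra we keep the notations $M$ and $\Gamma$ of \S 4.
When the conditions of theorem \ref{fibre} hold, we have
$$A_{+}[M^{-1}]=\N[\Gamma], \qquad A[M^{-1}]=\Z[\Gamma],$$
and $\psi^{n}$ acts by $\gamma\mapsto \gamma^{n}$. If moreover $A$ is finitely generated, then so is $\Gamma$.
Indeed, the image of $A$ lies in $\Z[\Gamma_{0}]$ for a finitely generated subgroup $\Gamma_{0}$, and $\Gamma_{0}$ then
contains the image of $M$.

\subsection{Integral affine schemes}

\begin{thm}\label{affine}
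Let $R$ be a flat algebra such that $A$ is a finitely generated domain. Suppose that $R$ is of finite type or of
moderate growth.
\begin{enumerate}
\item The group $\Gamma$ is free abelian of finite rank. There is a finitely generated monoid $M'$, with
$M\subset M'\subset \Gamma$, and there are morphisms of algebras $\Sp[M]\rightarrow R\rightarrow \Sp[M']$ inducing inclusions
$\N[M]\subset A_{+}\subset \N[M']$.
\item The extension $A\subset \Z[M']$ is finite and birational. If $A$ is normal then $A=\Z[M']$.
\item If $R$ is of finite type, there is an $n\geq 1$ such that $m^{n}\in M$ for all $m\in M'$.
\end{enumerate}
\end{thm}

\pf The algebra $R$ is entire, and by theorem \ref{finite} it satisfies the conditions of theorem \ref{fibre} in both cases.

$(1)$ As $A$ is a domain, $A\subset \Z[\Gamma]\subset Frac(A)$. In particular $\Gamma$ has no torsion. Choose
non-zero $x_{1},\dots,x_{N}\in A_{+}$ which generate the ring $A$, and which generate the semiring $A_{+}$ if $R$ is of
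finite type. Write $x_{i}=\sum_{j}m_{ij}$ with $m_{ij}\in \Gamma$, and let $M'$ be the monoid generated by the $m_{ij}$.
Then $A_{+}\subset \Z[M']\cap \N[\Gamma]=\N[M']$. Since $\Sp[M']$ is a union of components of $\Sp[\Gamma]$, the
morphism $R\rightarrow \Sp[\Gamma]$ factors through it.

$(2)$ The polynomial $\prod_{j}(1+m_{ij}t)=\lambda_{t}(x_{i})$ has its coefficients in $A$. So the $m_{ij}$ are
integral over $A$.

$(3)$ Note that $A_{+}\cap \Gamma=M$, since an element of this intersection satisfies $\psi^{2}(y)=y^{2}$. Choose a
prime $p$ such that no ratio $m_{ij}/m_{ik}\neq 1$ is a $p$-th power in $\Gamma$. Write
$\psi^{p}(x_{i})=\sum_{j}m_{ij}^{p}$ as a sum of products of generators. If $x_{l}$ appears in one of these products, then
the ratios $m_{lj}/m_{lk}$ are $p$-th powers, because there is no cancellation in $\N[\Gamma]$. Hence $x_{l}=r\gamma$ for an integer
$r\geq 1$ and some $\gamma\in \Gamma$, and $\gamma^{r}=\lambda^{r}(x_{l})$ lies in $M$. Each $m_{ij}^{p}$ is a product of such
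elements $\gamma$, so each $m_{ij}$ has a power in $M$. \epf

In case $(3)$ the $n$-th power map gives a morphism $\Sp[M']\rightarrow \Sp[M]$, and the resulting endomorphism
of $R$ induces $\psi^{n}$ on $A_{+}$. It is in this sense that $\Spec R$ is an $\Fun$-scheme up to Frobenius.
Kunz's criterion for regularity then singles out the smooth affine toric models exactly.

\begin{cor}\label{kunz}
Let $R$ be flat of finite type, with $A$ a domain. Then $R\simeq \Sp[\N^{a}\times \Z^{b}]$ for some $a$ and $b$
if and only if all the morphisms of semirings $\psi^{n} : A_{+}\rightarrow A_{+}$ are flat.
\end{cor}

\pf The semiring $\N[\N^{a}\times \Z^{b}]$ is a free module over itself through each $\psi^{n}$. Conversely, suppose that
the $\psi^{n}$ are flat. Let $\gamma=y/z\in \Gamma$, with $y,z\in M$, be such that $\gamma^{n}\in M$. Base change along
$\psi^{n}$ preserves the equalizer $\{(u,v)\in A_{+}^{2} : yu=zv\}$. Since $y^{n}\cdot 1=z^{n}\cdot\gamma^{n}$, we can write
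$1=\sum_{j}t_{j}\psi^{n}(u_{j})$ with $t_{j},u_{j},v_{j}\in A_{+}$ and $yu_{j}=zv_{j}$. In $\N[\Gamma]$ one term of this sum
must equal $1$. For this $j$ we have $u_{j}\in \Gamma$ and $t_{j}u_{j}^{n}=1$. So $u_{j}$ is invertible in $A_{+}$, and
$\gamma=v_{j}/u_{j}$ lies in $A_{+}\cap\Gamma=M$.

Thus $M$ is saturated, $M=M'$, and $R\simeq \Sp[M]$ by lemma \ref{free}. By base change the Frobenius of
$\mathbb{F}_{p}[M]$ is flat, so this ring is regular \cite{ku}. The smoothness criterion for toric varieties
\cite[\S 1.4]{od} gives $M\simeq \N^{a}\times \Z^{b}$. \epf

\subsection{Normal schemes}

\textit{Proof of theorem \ref{main}:} $(1)\Rightarrow (2)$ The model of $X_{\Z}(\Delta)$ constructed in \cite{tv} is
covered by finitely many schemes $\Spec \Sp[M_{\sigma}]$, where the monoids $M_{\sigma}$ are finitely generated. Their algebras
are free as modules, hence flat.

$(2)\Rightarrow (3)$ The non-empty charts are entire because $X$ is integral. Apply theorems \ref{finite} and \ref{fibre}.

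$(3)\Rightarrow (1)$ By theorem \ref{affine}, $X$ is covered by finitely many opens $U_{i}=\Spec \Z[M_{i}]$. Each $M_{i}$
is a finitely generated monoid, saturated by normality, whose group is a lattice $\Gamma_{i}$ inside the multiplicative group
of the function field $K$. By corollary \ref{lambda} there is a single endomorphism $\psi^{2}$ of $K$ which squares the
elements of every $\Gamma_{i}$. We claim that
$$\Gamma_{i}=\{f\in K^{\times} : \psi^{2}(f)=f^{2}\}.$$
Let $D$ be the divisor of such an $f$ on the torus $\Spec \Q[\Gamma_{i}]$. Its pull-back by $\psi^{2}$ is $2D$.
But $\psi^{2}$ is \'etale and surjective on this torus, so pull-back preserves the set of multiplicities. Hence $D=0$, and
$f=c\gamma$ with $c\in \Q^{\times}$ and $\gamma\in \Gamma_{i}$. Finally $c=c^{2}$, which proves the claim.

All the $\Gamma_{i}$ are therefore equal to one lattice $\Gamma$, and $U_{i}$ is the affine toric scheme of a strictly convex cone
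$\sigma_{i}$ in $Hom(\Gamma,\mathbb{R})$. As $X$ is separated, $U_{i}\cap U_{j}$ is affine and its ring is generated by
$M_{i}$ and $M_{j}$. Being normal, it is the toric scheme of $\sigma_{i}\cap \sigma_{j}$. The torus-stable affine opens of an
affine toric variety are those defined by the faces of its cone (see \cite[Ch. 1]{od}). So $\sigma_{i}\cap \sigma_{j}$ is a face of
both $\sigma_{i}$ and $\sigma_{j}$. The faces of the $\sigma_{i}$ thus form a fan $\Delta$, and $X\simeq X_{\Z}(\Delta)$. \epf

\subsection{The general affine case}

We end by allowing zero divisors and nilpotents. An ideal $J\subset A_{+}$ will be called \emph{hereditary} if
$a\leq b$ and $b\in J$ imply $a\in J$. It is \emph{prime} if its complement is a multiplicative monoid.

\begin{lem}\label{quot}
Let $R$ be flat and $J$ a hereditary ideal. There is a flat algebra $R/J$ whose $\pi_{0}$ is the quotient monoid $A_{+}/J$
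and whose ring is $A/JA$. An element of $A_{+}$ vanishes in $A_{+}/J$ if and only if it lies in $J$.
\end{lem}

\pf Let $R_{J}\subset R$ be the union of the components belonging to $J$, and let $R/J$ be the cofibre of the morphism of modules
$i : R_{J}\rightarrow R$. Write $R$ as a directed colimit of modules $\Sp[I_{\alpha}]$. As $J$ is hereditary, the inverse
image of $R_{J}$ in $\Sp[I_{\alpha}]$ is $\Sp[I'_{\alpha}]$ for a subset $I'_{\alpha}$. So $R/J$ is the colimit of the
$\Sp[I_{\alpha}-I'_{\alpha}]$. This gives flatness and the assertions on $\pi_{0}$.

For the algebra structure, give the arrows of modules the pushout product. The target and cofibre functors are then
symmetric monoidal (see \cite[\S 1]{ho}). Since $i$ is an inclusion of components, for every arrow $f$ the space
$Map(f,i)$ is a union of components of $Map(target(f),R)$. Since $J$ is an ideal, the multiplication
$R^{\otimes n}\rightarrow R$ belongs to these components when $f$ is the $n$-th power of $i$. Hence the algebra structure
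of $R$ lifts to $i$, and it passes to the cofibre. \epf

If $R$ is of finite type and $J$ is prime and hereditary, then $R/J$ is entire and of finite type. We denote by $\Gamma_{J}$
the group completion of its monoid of lines. It is finitely generated.

\begin{thm}\label{strata}
Let $R$ be any flat algebra of finite type. Then $A_{+}$ has finitely many prime hereditary ideals $J$, and $\Spec A$ is
the disjoint union of locally closed subschemes isomorphic to the $\Spec \Z[\Gamma_{J}]$. In particular, for every prime power $q$,
$$\#(\Spec A)(\mathbb{F}_{q})=\sum_{J}\#Hom(\Gamma_{J},\mathbb{F}_{q}^{\times}).$$
\end{thm}

\pf A prime hereditary ideal is determined by the generators it contains, so there are finitely many. By theorems \ref{finite}
and \ref{fibre}, $\Z[\Gamma_{J}]$ is the localization of $A/JA$ at the lines of $R/J$. This localization is of finite
presentation, so it defines an open subscheme of $\Spec A/JA$.

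For a prime $\mathfrak{q}$ of $A$, let $J(\mathfrak{q})$ be the set of $y\in A_{+}$ such that, for all $a,w\in A_{+}$,
$w\leq ya$ implies $w\in \mathfrak{q}$. It is stable under sums, because a summand of $x\oplus x'$ is the sum of a summand of $x$ and a
summand of $x'$. It is thus the largest hereditary ideal contained in $\mathfrak{q}$. It is prime, because $w\leq ya$ and
$w'\leq y'a'$ imply $ww'\leq yy'aa'$. It remains to show that $\mathfrak{q}$ lies in $\Spec \Z[\Gamma_{J}]$ if and only if
$J(\mathfrak{q})=J$.

Both conditions imply $J\subset \mathfrak{q}$, so we may replace $R$ by $R/J$. We must then show, for $R$ entire, that
$\mathfrak{q}$ contains a line if and only if $J(\mathfrak{q})\neq 0$. A non-zero hereditary ideal contains a line by the last
assertion of theorem \ref{fibre}. Conversely, let $m\in \mathfrak{q}$ be a line, and suppose that $w+w'=ma$. Then
$$\lambda_{t}(w)\lambda_{t}(w')=\sum_{k}m^{k}\lambda^{k}(a)t^{k}\equiv 1 \pmod{\mathfrak{q}}.$$
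The two factors are polynomials, since all ranks are finite, and $A/\mathfrak{q}$ is a domain. So
$\lambda_{t}(w)\equiv 1$, and $w=\lambda^{1}(w)\in \mathfrak{q}$. This shows that $m\in J(\mathfrak{q})$. \epf

\section{Three examples}

The first two examples mark the limits of the preceding theorems. They use the following fact: if a category has finite
coproducts, and a symmetric monoidal structure which distributes over them, then its groupoid of isomorphisms is an
$\Sp$-algebra (see \cite[\S 8]{ggn}).

\subsection{An algebra of fast growth}

Let $H$ be the group of increasing bijections of $\Q$, and $\Q^{(n)}$ the set of subsets of $\Q$ with $n$ elements. The finite
disjoint unions of $H$-sets $\Q^{(n)}$ are stable under products. They are the combinatorial objects underlying the Delannoy category
of \cite{hss}. The $\Q^{(n)}$ are transitive, pairwise non-isomorphic, and have no non-trivial automorphisms. So we obtain an
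entire algebra which is free as a module.

Products decompose by the same rule as for the subsets of a totally ordered set with $t$ elements. Hence
$\Q^{(n)}\mapsto \binom{t}{n}$ identifies $A$ with the ring of integer-valued polynomials, which is a normal domain. The object
$\Q^{(1)}$ has infinite rank, and the only line is $1$. So some finiteness condition is needed in \S 6.

\subsection{An exotic model of the plane}

Consider the finite $\N^{2}$-graded sets $T$ equipped with an injection $T_{(1,0)}\rightarrow T_{(0,1)}$. The graded product of
two such objects inherits an injection, since
$$(T\times T')_{(1,0)}=T_{(1,0)}\times T'_{(0,0)}\ \sqcup\ T_{(0,0)}\times T'_{(1,0)},$$
and similarly in degree $(0,1)$. We obtain an algebra which is free as a module. The semiring $A_{+}\subset \N[a,b]$ has as a basis
$a+b$ together with all the monomials other than $a$. It is generated by $a+b$, $b$, $ab$, $a^{2}$ and $a^{3}$, and $A=\Z[a,b]$.

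This is a flat model of finite type of $\mathbb{A}^{2}_{\Z}$. It is not a monoid algebra, because $a+b$ is indecomposable and has rank
$2$. So the two monoids of theorem \ref{affine} can differ, even when $A$ is smooth.

\subsection{Representations of quivers}

Say that an algebraic stack over $\Z$ \emph{has a flat model} if it is presented by a smooth groupoid which is the base
change of a Segal groupoid of flat $\Sp$-schemes. We impose no finiteness on the model. Let $Q$ be a finite quiver, $d=(d_{i})$ a
dimension vector, and $\mathcal{M}_{Q,d}$ the stack of representations of $Q$ of dimension $d$. The following obstruction is of the same
kind as those found over $\mathbb{S}$ for group schemes in \cite{sz}.

\begin{prop}
The stack $\mathcal{M}_{Q,d}$ has a flat model over $\Sp$ if and only if $d_{i}\leq 1$ for all $i$.
\end{prop}

\pf If all the $d_{i}$ are at most $1$, the stack is the quotient of an affine space by a split torus acting diagonally. The
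action groupoid then comes from $\Fun$, and it gives a flat model.

Suppose that a flat model exists and that $d_{i}\geq 2$. By corollary \ref{lambda}, $\psi^{3}$ acts on the presenting groupoid. It
defines an endomorphism of $\mathcal{M}_{Q,d}$ which lifts the Frobenius in characteristic $3$. Pull back the tautological bundle of
the vertex $i$ by this endomorphism, and then along the map $BSL_{2}\rightarrow \mathcal{M}_{Q,d}$ given by the representation with
zero arrows and the inclusion $SL_{2}\subset GL_{d_{i}}$. We get a representation of $SL_{2}$ over $\Z$. Modulo $3$ it is the Frobenius twist of the sum of the
standard representation and a trivial one, so its non-zero weights are $3$ and $-3$. But in characteristic zero a representation of
$SL_{2}$ having the weight $3$ also has the weight $1$. This is a contradiction. \epf

\begin{thebibliography}{99}

\bibitem[At]{at} M. F. Atiyah, \textit{Power operations in $K$-theory},
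Quart. J. Math. Oxford \textbf{17} (1966), 165--193.

\bibitem[Bo1]{bo1} J. Borger, \textit{$\Lambda$-rings and the field with one element},
preprint arXiv:0906.3146.

\bibitem[Bo2]{bo2} J. Borger, \textit{Witt vectors, semirings, and total positivity},
in \textit{Absolute arithmetic and $\mathbb{F}_{1}$-geometry}, Eur. Math. Soc., Z\"urich, 2016.

\bibitem[Ca]{ca} P. J. Cameron, \textit{Cycle-closed permutation groups},
J. Algebraic Combin. \textbf{5} (1996), 315--322.

\bibitem[C-M-S]{cms} I. Contreras, R. A. Mehta, W. H. Stern,
\textit{Frobenius and commutative pseudomonoids in the bicategory of spans}, preprint arXiv:2311.15342.

\bibitem[De]{de} A. Deitmar, \textit{$\mathbb{F}_{1}$-schemes and toric varieties},
Beitr\"age Algebra Geom. \textbf{49} (2008), 517--525.

\bibitem[D]{del} P. Deligne, \textit{Cat\'egories tensorielles},
Mosc. Math. J. \textbf{2} (2002), 227--248.

\bibitem[G-G-N]{ggn} D. Gepner, M. Groth, T. Nikolaus,
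\textit{Universality of multiplicative infinite loop space machines},
Algebr. Geom. Topol. \textbf{15} (2015), 3107--3153.

\bibitem[H-S-S]{hss} N. Harman, A. Snowden, N. Snyder, \textit{The Delannoy category},
preprint arXiv:2211.15392.

\bibitem[Ho]{ho} M. Hovey, \textit{Smith ideals of structured ring spectra}, preprint arXiv:1401.2850.

\bibitem[Ka]{ka} Y. Katsov, \textit{On flat semimodules over semirings},
Algebra Universalis \textbf{51} (2004), 287--299.

\bibitem[Ku]{ku} E. Kunz, \textit{Characterizations of regular local rings of characteristic $p$},
Amer. J. Math. \textbf{91} (1969), 772--784.

\bibitem[Lu]{lu} J. Lurie, \textit{Higher topos theory},
Annals of Mathematics Studies \textbf{170}, Princeton University Press, 2009.

\bibitem[O]{od} T. Oda, \textit{Convex bodies and algebraic geometry},
Ergebnisse der Mathematik und ihrer Grenzgebiete (3) \textbf{15}, Springer-Verlag, 1988.

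\bibitem[Sz]{sz} R. Szafarczyk, \textit{An obstruction to lifting schemes to spectral schemes},
preprint arXiv:2607.11853.

\bibitem[To-Va]{tv} B. To\"en, M. Vaqui\'e, \textit{Au-dessous de $Spec\,\mathbb{Z}$},
J. K-Theory \textbf{3} (2009), 437--500.

\end{thebibliography}
\end{document}
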